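\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of Equilibrium Existence\\ under Weak Atomic Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, He, Sun, and Xu (2026) show that a continuous game with perfect information has a Borel pure-strategy subgame-perfect equilibrium whenever Nature's transitions satisfy weak atomic continuity, and that its equilibrium payoff correspondences are compact-valued and upper hemicontinuous. We give a shorter proof under the same assumptions, for finite and infinite horizons at once. At Nature's moves, one extreme-point argument replaces the matching of atoms and the theorems of Aumann and Mertens. The equilibrium payoffs then appear as a minimal element in a family of closed correspondences. The game is never truncated, and no compactness of distributions over plays is needed.
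\end{abstract}

\section{Introduction}\label{sec:introduction}

In a dynamic game with perfect information, players move one at a time and see everything that has happened. When actions range over compact sets and the primitives are continuous, a deterministic game of this kind has a pure-strategy subgame-perfect equilibrium \citep{Harris1985,HL1987}. Chance moves can destroy this conclusion \citep{HRR1995}, and allowing behavioral strategies does not repair it \citep{LM2003}.

Positive results therefore add structure to the uncertainty. \citet{HRR1995} obtain existence with public randomization, and \citet{RR2002} give a short proof of that result. \citet{HS2020} assume instead that Nature's transitions are atomless; \citet{BD2021} provide another route to existence under this assumption. Recently, \citet{CHSX2026} proved existence in pure strategies when the transitions are continuous in the weak atomic topology of \citet{EK1994}. Their condition allows atoms, provided that no atom forms in the limit from smaller pieces of mass. By a separate construction, which we do not revisit, they show that the condition cannot be weakened.

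This paper gives a simpler proof of their existence theorem, including its conclusions about equilibrium payoffs. The original proof has two demanding parts, and we replace both.

The first concerns a single move by Nature. Limits of attainable expected payoffs must be attainable, by continuations that depend measurably on the history. \citet{CHSX2026} match the atoms of nearby distributions, extract a diagonal subsequence, and treat the atomless part by the theorem of \citet{Aumann1965}. For measurability they invoke the ``measurable measurable choice'' theorem of \citet{Mertens2003}.\footnote{See \citet{Artstein1989} for a related selection theorem.} We consider all joint distributions of a state and a continuation payoff that have the required mean and satisfy one inequality on their atoms. These form a compact set, and each extreme point of the set is induced by a function of the state. Maximizing a strictly convex function picks such a point measurably, which settles both questions together.

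The second concerns the infinite horizon. The original proof shows that the feasible distributions over plays form compact sets, implements them measurably, approximates payoffs by finite-horizon payoffs, and passes the backward induction operator through a limit of truncations. We bound continuation payoffs by convex hulls of the payoffs of nearby plays. These bounds shrink to a point along every play, so bounded convergence suffices to verify equilibrium. A fixed point of the backward induction operator within the bounds comes from monotonicity and Zorn's lemma.

Several ingredients are borrowed. From \citet{CHSX2026} we keep the backward induction operator, its treatment at players' moves, the joint distributions of states and payoffs, and the verification of equilibrium by iterated expectations. The semicontinuity argument for atoms in Section~\ref{app:onestep} appears in their proof of the converse. Our perturbation of a non-extreme distribution adapts the proof of Lyapunov's theorem by \citet{Lindenstrauss1966}. Locating extreme points with a strictly convex function is a classical device of Choquet theory, and the martingale construction of jointly measurable densities goes back to Doob. The fixed-point step is a form of self-generation \citep{APS1990}, related to the transfinite elimination in \citet{FKMSSV2010}.

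Section~\ref{sec:example} explains the extreme-point idea in an example. Sections~\ref{sec:model} and~\ref{sec:results} set out the model and the statements, and Section~\ref{sec:conclusion} closes the discussion. The Appendix gives complete proofs, using only textbook results.

\section{An illustrative example}\label{sec:example}

Nature draws $s\in\mathbb R$ from a distribution $\mu$. Player~2, who is indifferent, then pays player~1 either $1$ or $-1$. Any Borel rule $g:\mathbb R\to\{-1,1\}$ is an equilibrium continuation, and we record it by the joint distribution $\gamma$ of $(s,g(s))$. Write $c(\cdot)$ for the sum of the squared masses of the atoms of a distribution. The atoms of $\gamma$ have the same masses as those of $\mu$, so $c(\gamma)=c(\mu)$. Let $\pi=\frac12\delta_{-1}+\frac12\delta_1$.

Suppose first that $\mu_m=\frac12\delta_{-1/m}+\frac12\delta_{1/m}$ and that player~2 pays the sign of $s$. Player~1 expects zero, and the joint distributions converge to $\delta_0\otimes\pi$. At the limit $\mu=\delta_0$, no rule yields zero. This is the mechanism behind the counterexample of \citet{CHSX2026}. The function $c$ detects the loss, since $c(\delta_0\otimes\pi)=\frac12<1=c(\mu)$.

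Suppose next that $\mu$ is uniform on $[0,1]$ and $g_m(s)=(-1)^{\lfloor 2ms\rfloor}$. Player~1 again expects zero, and the joint distributions converge to $\mu\otimes\pi$, which no rule induces. This time $c(\mu\otimes\pi)=c(\mu)$, and the payoff survives. Indeed, $\mu\otimes\pi$ is the midpoint of the distributions induced by $g_1$ and $-g_1$, both of which give player~1 zero.

The general proof combines these observations. The inequality $c(\gamma)\ge c(\mu)$ excludes randomization at the atoms of $\mu$, and passing to an extreme point excludes it everywhere else.

\section{Model}\label{sec:model}

We use the model and notation of \citet{CHSX2026}. The players are $1,\ldots,n$, and $0$ stands for Nature. For a Polish space $S$, the set $\mathcal P(S)$ of Borel probability measures carries the topology of weak convergence, written $\Rightarrow$.

Initial histories form a nonempty Polish space $H_0$. Date $t\ge0$ has a fixed mover $\iota_t\in\{0,\ldots,n\}$, a Polish space of moves $X_{t+1}$, and a feasibility correspondence $D_t:H_t\rightrightarrows X_{t+1}$. This correspondence is upper and lower hemicontinuous, and its values are nonempty and closed. They are compact at \emph{strategic dates}, those with $\iota_t\ne0$. The graph of $D_t$ is the next history space $H_{t+1}$. It is closed in $H_t\times X_{t+1}$, hence Polish. When $\iota_t=0$, the move is drawn from $K_t(h)$, where $K_t:H_t\to\mathcal P(X_{t+1})$ is continuous and $K_t(h)$ is concentrated on $D_t(h)$.

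A \emph{play} is a sequence $\omega=(h_0,x_1,x_2,\ldots)$ whose initial segments $\omega|_t$ belong to $H_t$ for all $t$. The set $Z$ of plays has the product topology, and the payoff is a continuous map $u:Z\to C=[-M,M]^n$. A game with finite horizon $T$ is the special case in which player~1 has a single feasible move at each date $t\ge T$. Adding these moves changes neither equilibria nor their payoffs.

A behavioral strategy of player $i$ assigns to each history $h$ at which $i$ moves a distribution on $D_t(h)$, in a Borel way. A pure strategy assigns Dirac measures. By the Ionescu Tulcea theorem, a profile $\beta$ and a history $h$ determine a distribution over the plays extending $h$, and the expected payoff vector $U(h;\beta)$ is Borel in $h$. The profile is a \emph{subgame-perfect equilibrium} (SPE) if
\[
U_i(h;\tau_i,\beta_{-i})\le U_i(h;\beta)
\]
for all histories $h$, players $i$, and behavioral strategies $\tau_i$. The subgame at $h\in H_t$ is obtained by keeping only $h$ and its extensions. We write $E_t(h)$ for the set of payoff vectors of its pure-strategy SPEs.

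\section{Results}\label{sec:results}

\paragraph{Weak atomic continuity.}
For a probability measure $\mu$ on a Polish space, put
\begin{equation}\label{eq:c}
c(\mu)=\sum_s\mu\{s\}^2=(\mu\otimes\mu)\{(s,s'):s=s'\}.
\end{equation}
The transition $K_t$ satisfies \emph{weak atomic continuity} if, in addition to $K_t$ itself, the function $h\mapsto c(K_t(h))$ is continuous. We assume this from now on at each of Nature's dates.

\begin{theorem}[\citealp{CHSX2026}, Theorem~1]\label{thm:existence}
Under weak atomic continuity, the game has a pure-strategy SPE, whether its horizon is finite or infinite. Each correspondence $E_t$ is nonempty-valued, compact-valued, and upper hemicontinuous.
\end{theorem}

The proof rests on a statement about one stage. Call a correspondence into $C$ \emph{regular} if it has nonempty values and a closed graph. Because $C$ is compact, this is equivalent to the three properties claimed for $E_t$. A Borel function $g:D_t(h)\to C$ \emph{supports} $r\in C$ at $h\in H_t$ if
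\[
\begin{cases}
r=\int g\,dK_t(h), &\text{when }\iota_t=0,\\
r=g(a)\text{ for some $a$ that maximizes $g_i$ on }D_t(h), &\text{when }\iota_t=i\ne0.
\end{cases}
\]
For any $F:H_{t+1}\rightrightarrows C$, let $O_tF(h)$ be the set of vectors supported at $h$ by some Borel selection of $F(h,\cdot)$. The operator $O_t$ is monotone: enlarging $F$ can only enlarge $O_tF$.

\begin{proposition}\label{prop:onestep}
Let $F:H_{t+1}\rightrightarrows C$ be regular. Then $O_tF$ is regular. For every Borel selection $v$ of $O_tF$, there is a Borel selection $v'$ of $F$ such that $v'(h,\cdot)$ supports $v(h)$ at every $h\in H_t$. At a strategic date, the maximizing action can be chosen as a Borel function $\sigma_t(h)$.
\end{proposition}

To deduce the theorem, we find regular correspondences $Q_t\supseteq E_t$ that satisfy $Q_t=O_tQ_{t+1}$ and shrink to the realized payoff along every play. Repeated use of Proposition~\ref{prop:onestep} then turns each point of $Q_t$ into an equilibrium.

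\section{Conclusion}\label{sec:conclusion}

Weak atomic continuity enters the proof once: it makes the inequality $c(\gamma)\ge c(K_t(h))$ stable under limits. That inequality is enough for extreme points to be pure continuations. The passage from one stage to the whole game then needs only monotonicity of the backward induction operator, compactness of the payoff cube, and continuity of the payoff at each play.

\appendix

\section{Appendix}\label{app:proofs}

We use Prokhorov's theorem, the Portmanteau theorem, and the fact that products of weakly convergent sequences of probability measures on Polish spaces converge weakly \citep[Sections~2 and~5]{Billingsley1999}. We also use the martingale convergence theorem, Zorn's lemma, and the following form of the measurable maximum theorem.

\begin{quote}
(S) Let $Y$ and $A$ be Polish. Suppose that $\Gamma:Y\rightrightarrows A$, which may have empty values, has the \emph{subsequence property}: if $y_m\to y$ and $a_m\in\Gamma(y_m)$, then a subsequence of $(a_m)$ converges to a point of $\Gamma(y)$. Then $G=\{y:\Gamma(y)\ne\varnothing\}$ is closed. For every continuous $\Phi:A\to\mathbb R$, there is a Borel selection of $\Gamma$ on $G$ that maximizes $\Phi$ over each $\Gamma(y)$.
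\end{quote}

Indeed, the subsequence property makes each $\Gamma(y)$ compact and makes $\{y:\Gamma(y)\cap B\ne\varnothing\}$ closed for closed $B$, hence Borel for open $B$. These are the hypotheses of \citet[Theorem~18.19]{AB2006}. Regular correspondences have the subsequence property, so they admit Borel selections.

\subsection{Proof of Proposition~\ref{prop:onestep}}\label{app:onestep}

\begin{proof}
\emph{Strategic date.} Let $\iota_t=i$. By (S), choose a Borel selection $p$ of $F$ that minimizes the $i$th coordinate. For $(h,r)\in H_t\times C$, set
\[
\Gamma(h,r)=\{a\in D_t(h):r\in F(h,a),\ r_i\ge p_i(h,x)\text{ for all }x\in D_t(h)\}.
\]
If a selection of $F(h,\cdot)$ supports $r$ with action $a$, then $a\in\Gamma(h,r)$. Conversely, if $a\in\Gamma(h,r)$, the selection equal to $r$ at $a$ and to $p(h,\cdot)$ elsewhere supports $r$. Thus $r\in O_tF(h)$ exactly when $\Gamma(h,r)\ne\varnothing$. A pair $(a,r)$ maximizing $r_i$ over the compact graph of $F(h,\cdot)$ satisfies $a\in\Gamma(h,r)$, so $O_tF(h)$ is nonempty.

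Let $(h_m,r_m)\to(h,r)$ and $a_m\in\Gamma(h_m,r_m)$. Since $D_t$ is compact-valued and upper hemicontinuous, $a_m\to a\in D_t(h)$ along a subsequence, and $r\in F(h,a)$. Fix $x\in D_t(h)$. Along a further subsequence, lower hemicontinuity gives $x_m\in D_t(h_m)$ with $x_m\to x$, and $p(h_m,x_m)$ converges to some $q\in F(h,x)$. Then $r_i\ge q_i\ge p_i(h,x)$. Hence $a\in\Gamma(h,r)$, and $\Gamma$ has the subsequence property.

By (S), the graph of $O_tF$ is closed, and $\Gamma$ has a Borel selection $a(h,r)$ on it. Take $\sigma_t(h)=a(h,v(h))$. Let $v'(h,x)$ equal $v(h)$ if $x=\sigma_t(h)$ and $p(h,x)$ otherwise.

\medskip
\emph{Nature's date.} Write $S=X_{t+1}$ and $K=K_t$, and fix a Borel selection $p$ of $F$. Integrating $p(h,\cdot)$ shows that $O_tF(h)$ is nonempty. Denote points of $S\times C$ by $(s,q)$. Let $\Gamma(h,r)$ consist of all $\gamma\in\mathcal P(S\times C)$ such that
\begin{enumerate}
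\item[(N1)] the marginal of $\gamma$ on $S$ is $K(h)$, and $\int q\,d\gamma=r$;
\item[(N2)] $s\in D_t(h)$ and $q\in F(h,s)$ for $\gamma$-almost every $(s,q)$;
\item[(N3)] $c(\gamma)\ge c(K(h))$.
\end{enumerate}
If a Borel selection $g$ of $F(h,\cdot)$ supports $r$, the distribution of $(s,g(s))$ under $K(h)$ belongs to $\Gamma(h,r)$, with equality in (N3). So the set $G=\{(h,r):\Gamma(h,r)\ne\varnothing\}$ contains the graph of $O_tF$.

\medskip
Step 1. \emph{$\Gamma$ has the subsequence property.} Let $(h_m,r_m)\to(h,r)$ and $\gamma_m\in\Gamma(h_m,r_m)$. The marginals $K(h_m)$ converge and $C$ is compact, so $(\gamma_m)$ is tight. Along a subsequence, $\gamma_m\Rightarrow\gamma$, and (N1) passes to the limit. The graph of $F$ is closed in $H_t\times S\times C$ and has full measure under $\delta_{h_m}\otimes\gamma_m$, so the Portmanteau theorem gives (N2). The same theorem, applied to $\gamma_m\otimes\gamma_m$ and the closed diagonal in \eqref{eq:c}, gives
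\[
c(\gamma)\ge\limsup_m c(\gamma_m)\ge\lim_m c(K(h_m))=c(K(h)).
\]
The equality is weak atomic continuity. Thus $\gamma\in\Gamma(h,r)$.

\medskip
Step 2. \emph{At an extreme point of $\Gamma(h,r)$, the payoff is a function of the state.} Fix a countable base of $S$. Let $\Pi_k(s)$ be the cell containing $s$ in the finite partition generated by its first $k$ members. Define, coordinate by coordinate and with $0/0=0$,
\[
b(\gamma,s)=\limsup_{k\to\infty}\frac{\int_{\Pi_k(s)\times C}q\,d\gamma}{\gamma(\Pi_k(s)\times C)}\in C.
\]
The integral of a bounded Borel function is Borel in $\gamma$, so $b$ is jointly Borel. By martingale convergence, $b(\gamma,\cdot)$ is a version of $\mathbb E_\gamma[q\mid s]$.

Let $\gamma\in\Gamma(h,r)$ and $\mu=K(h)$. Suppose that for some $i$, the bounded function $e(s,q)=q_i-b_i(\gamma,s)$ is not $\gamma$-almost everywhere zero. We show that $\gamma$ is the midpoint of two distinct members of $\Gamma(h,r)$. For every $s$,
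\[
\sum_q\gamma\{(s,q)\}^2\le\mu\{s\}\max_q\gamma\{(s,q)\}\le\mu\{s\}^2.
\]
Summing over $s$ and using (N3) forces equality throughout. Hence the mass above each atom $s$ of $\mu$ sits at one point, which must be $(s,b(\gamma,s))$. It follows that $e$ vanishes at every atom of $\gamma$, and that the nonzero measure
\[
\rho(B)=\int_{B\times C}|e|\,d\gamma
\]
on $S$ gives mass zero to every point. The support of $\rho$ is therefore infinite, and there are disjoint Borel sets $B_0,\ldots,B_n$ of positive $\rho$-measure.

The $n+1$ vectors $\int_{B_j\times C}e(s,q)\,q\,d\gamma$ in $\mathbb R^n$ are linearly dependent. So there are $\lambda_0,\ldots,\lambda_n$, not all zero, for which
\[
w(s,q)=e(s,q)\sum_{j=0}^n\lambda_j\mathbf 1_{B_j}(s)
\qquad\text{satisfies}\qquad
\int w(s,q)\,q\,d\gamma=0.
\]
Rescale them so that $|w|\le1$, and let $\gamma^\pm$ have density $1\pm w$ with respect to $\gamma$. Both measures have marginal $\mu$, because $\mathbb E_\gamma[w\mid s]=0$, and both have mean payoff $r$. They satisfy (N2) by absolute continuity, and (N3) because $w$ vanishes at the atoms of $\gamma$. Their midpoint is $\gamma$, and they differ because $\int|w|\,d\gamma=\sum_j|\lambda_j|\rho(B_j)>0$.

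\medskip
Step 3. \emph{Selection.} Take continuous functions $\varphi_k:S\times C\to[0,1]$, $k\ge1$, whose integrals separate probability measures. Such a sequence exists on any Polish space. The function
\[
\Phi(\gamma)=\sum_{k\ge1}2^{-k}\Bigl(\int\varphi_k\,d\gamma\Bigr)^2
\]
is continuous and strictly convex. By Step~1 and (S), $G$ is closed, and there is a Borel map $(h,r)\mapsto\gamma_{h,r}$ on $G$ that maximizes $\Phi$ over $\Gamma(h,r)$. A maximizer cannot be the midpoint of two distinct members of $\Gamma(h,r)$. By Step~2, $q=b(\gamma_{h,r},s)$ holds $\gamma_{h,r}$-almost everywhere. For $(h,r)\in G$ and $s\in D_t(h)$, put
\[
f(h,r,s)=
\begin{cases}
b(\gamma_{h,r},s),&\text{if this vector belongs to }F(h,s),\\
p(h,s),&\text{otherwise.}
\end{cases}
\]
This map is Borel, and $f(h,r,\cdot)$ is a selection of $F(h,\cdot)$. By (N2), the first case applies $K(h)$-almost everywhere, so $\int f(h,r,\cdot)\,dK(h)=r$ by (N1). Thus the closed set $G$ equals the graph of $O_tF$. Finally, take $v'(h,s)=f(h,v(h),s)$.
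\end{proof}

\subsection{Bounds on continuation payoffs}

For $h\in H_t$, define
\[
R_t(h)=\bigcap_{V}\overline{\operatorname{co}}\,\{u(\omega):\omega\in Z,\ \omega|_t\in V\},
\]
where $V$ ranges over the open neighborhoods of $h$ in $H_t$ and $\overline{\operatorname{co}}$ is the closed convex hull.

\begin{lemma}\label{lem:bounds}
Each $R_t$ is regular, contains $E_t$, and contains $O_tR_{t+1}$. For every play $\omega$, if $r_t\in R_t(\omega|_t)$ for all large $t$, then $r_t\to u(\omega)$.
\end{lemma}

\begin{proof}
The set $R_t(h)$ is compact and convex, and it contains $u(\omega)$ for every play extending $h$. It is therefore nonempty and contains $E_t(h)$. Suppose $(h_m,r_m)\to(h,r)$ with $r_m\in R_t(h_m)$. Each open neighborhood $V$ of $h$ contains $h_m$ eventually, so its closed convex hull in the definition contains $r_m$ eventually, and hence $r$. This shows that the graph is closed.

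The extensions in $H_{t+1}$ of the histories in $V$ form an open neighborhood of $(h,x)$. Consequently,
\begin{equation}\label{eq:nested}
R_{t+1}(h,x)\subseteq R_t(h)\qquad\text{for all }x\in D_t(h).
\end{equation}
A supported vector is a value or an average of the supporting function, so $O_tR_{t+1}(h)\subseteq R_t(h)$.

Fix $\omega$ and $\varepsilon>0$. Since $u$ is continuous at $\omega$ in the product topology, there are a date $k$ and an open neighborhood $V$ of $\omega|_k$ such that $\|u(\omega')-u(\omega)\|\le\varepsilon$ whenever $\omega'|_k\in V$. Then $R_k(\omega|_k)$ lies in the closed $\varepsilon$-ball about $u(\omega)$. By \eqref{eq:nested}, so does $R_t(\omega|_t)$ for every $t\ge k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}
For a sequence $F=(F_t)_{t\ge0}$ of correspondences $F_t:H_t\rightrightarrows C$, write $OF=(O_tF_{t+1})_{t\ge0}$. Inclusions between sequences are understood at every date and history.

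We first note that $E\subseteq OE$. Let $\sigma$ be a pure-strategy SPE of the subgame at $h\in H_t$. It induces an SPE after every move, so $g(x)=U((h,x);\sigma)$ is a Borel selection of $E_{t+1}(h,\cdot)$. At Nature's date, $U(h;\sigma)$ is the integral of $g$. At player $i$'s date, $U(h;\sigma)=g(\sigma_t(h))$, and $\sigma_t(h)$ maximizes $g_i$ because changing only the move at $h$ is not profitable. In both cases $g$ supports $U(h;\sigma)$.

\medskip
\emph{A fixed point.} Let $\mathcal F$ be the family of sequences $F$ of regular correspondences such that
\[
E\subseteq F\subseteq R\qquad\text{and}\qquad OF\subseteq F.
\]
By Lemma~\ref{lem:bounds}, $R\in\mathcal F$. The intersection $F^*$ of a nonempty chain in $\mathcal F$ is again in $\mathcal F$. Its graphs are closed, and its values are nonempty as intersections of chains of nonempty compact sets. Moreover, $OF^*\subseteq OF\subseteq F$ for every $F$ in the chain, so $OF^*\subseteq F^*$. By Zorn's lemma, $\mathcal F$ has a minimal element $Q$.

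By Proposition~\ref{prop:onestep}, the members of $OQ$ are regular. Monotonicity gives
\[
E\subseteq OE\subseteq OQ\subseteq Q\subseteq R\qquad\text{and}\qquad O(OQ)\subseteq OQ.
\]
Thus $OQ\in\mathcal F$, and minimality yields $OQ=Q$.

\medskip
\emph{Verification.} Fix a date $t$ and a Borel selection $v_t$ of $Q_t$. Since $Q=OQ$, Proposition~\ref{prop:onestep} gives successively, for $k\ge t$, Borel selections $v_{k+1}$ of $Q_{k+1}$ such that $v_{k+1}(h,\cdot)$ supports $v_k(h)$ at every $h\in H_k$. The maximizing actions $\sigma_k$ form a Borel pure profile $\sigma$ from date $t$ onward.

Start at any $h\in H_k$ with $k\ge t$, and consider the bounded process $(v_l(\omega|_l))_{l\ge k}$. Nature's moves preserve its conditional mean, and moves prescribed by $\sigma$ leave it unchanged. No move by player $i$ raises its $i$th coordinate. The process is therefore a martingale under $\sigma$, and its $i$th coordinate is a supermartingale under $(\tau_i,\sigma_{-i})$ for every behavioral strategy $\tau_i$. Since $Q\subseteq R$, Lemma~\ref{lem:bounds} shows that it converges to $u(\omega)$ along every play. Bounded convergence gives
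\[
U(h;\sigma)=v_k(h),\qquad U_i(h;\tau_i,\sigma_{-i})\le v_{k,i}(h).
\]
So $\sigma$ is an SPE of the subgame at each $h\in H_t$, with payoff $v_t(h)$.

Taking $t=0$ gives a pure-strategy SPE of the whole game. For any $t$, a Borel selection of $Q_t$ can be changed at one history $h$ to take any value in $Q_t(h)$, so $Q_t\subseteq E_t$. Hence $E_t=Q_t$, which is regular.
\end{proof}

\end{document}
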